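\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{para}[lem]{}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\vf}{\varphi}
\newcommand{\gdim}{\mathrm{G\text{-}dim}}
\newcommand{\pdim}{\mathrm{pd}}
\newcommand{\ext}{\mathrm{Ext}}
\newcommand{\tor}{\mathrm{Tor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\rhom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Lengths of Ext modules and contracting endomorphisms]{Lengths of Ext modules.
An application to G-dimension over contracting endomorphisms}
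\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Iyengar and Sather-Wagstaff: a local ring is
Gorenstein as soon as some nonzero perfect complex has finite G-dimension over a
contracting endomorphism, such as a power of the Frobenius map. The endomorphism need not
be module-finite. The proof is an induction on ideals that compares lengths of Ext
modules, and it makes no use of dualizing complexes.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of a characterization of Gorenstein
rings due to Iyengar and Sather-Wagstaff~\cite{ISW}. For a local homomorphism
$\vf\colon R\to S$ and a homologically finite complex $X$ of $S$-modules, they define a
number $\gdim_\vf(X)$, and they abbreviate $\gdim_\vf(S)$ to $\gdim(\vf)$; the definition
is recalled in~\ref{para:cohen}. Their criterion concerns a local endomorphism $\vf$ of a
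local ring $(R,\m)$ that is \emph{contracting}, which means that
$\vf^i(\m)\subseteq\m^2$ for some $i\geq1$. The statement below is
\cite[(6.6)]{ISW} in full, and is proved here as Theorem~\ref{thm:main}.

\medskip

\noindent\textbf{Theorem A.}
\textit{For a contracting endomorphism $\vf$ of a local ring $R$, these conditions are
equivalent:
\begin{enumerate}[{\quad\rm(a)}]
\item $R$ is Gorenstein;
\item $\gdim(\vf^n)<\infty$ for some $n\geq1$;
\item for some $n\geq1$ and some homologically finite complex $P$ of $R$-modules with
$\HH(P)\neq0$, one has $\pdim_R(P)<\infty$ and $\gdim_{\vf^n}(P)<\infty$.
\end{enumerate}
They imply that $\gdim(\vf^n)=0$ for every $n\geq1$.}

\medskip

Taking for $\vf$ the Frobenius map and for $P$ a module gives \cite[Theorem A]{ISW}.

The original proof of (c)$\implies$(a) has three stages. A stability theorem
\cite[(5.1)]{ISW}, which uses the amplitude inequality of Foxby and Iyengar~\cite{FI},
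replaces $P$ by $R$. Next, Avramov and Foxby's theory of quasi-Gorenstein
homomorphisms~\cite{AF} shows that a dualizing complex stays dualizing after base change
along iterates of $\vf^n$. Finally, an extension to complexes of a theorem of Koh and
Lee~\cite{KL} shows that this complex is perfect.

When $\vf$ is module-finite and $P=R$, there are proofs by Takahashi and
Yoshino~\cite{TY}, for the Frobenius map, and by Rahmati~\cite[Theorem II]{Ra}.
Rahmati's short proof, which builds on work of Herzog~\cite{He} and Goto~\cite{Go}, is
the closest predecessor of ours; see Remark~\ref{rem:rahmati}. For arbitrary contracting
$\vf$, Dirnfeld's answer~\cite{Di} to a question of Falahola and Marley~\cite{FM} can
replace the iteration and the last stage above. It relies on the Hopkins--Neeman theorem
and on homotopical Loewy lengths.

None of these results is used here. The idea is to look at the case of equality in an
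elementary estimate. Write $k=R/\m$. Each $R$-module $N$ of finite length satisfies
\[
\ell_R\,\ext^i_R(N,R)\leq \ell_R(N)\cdot\rank_k\ext^i_R(k,R)\,.
\]
Call $N$ \emph{Ext-maximal} if equality holds for all $i$. The module $k$ is Ext-maximal
for trivial reasons, and if all the modules $R/\m^j$ are Ext-maximal, then $R$ is
Gorenstein; see Proposition~\ref{prop:criterion}. The next result, which is
Theorem~\ref{thm:step}, leads from $k$ to $R/\m^j$ in finitely many steps when $\vf$ is
contracting.

\medskip

\noindent\textbf{Theorem B.}
\textit{Let $\vf$ be a local endomorphism of $(R,\m)$ over which some nonzero perfect
complex has finite G-dimension, and let $\fb$ be an $\m$-primary ideal. If
$R/\vf^{-1}(\fb)$ is Ext-maximal, then so is $R/\fb$.}

\medskip

To prove it we follow Ext-maximality along the two maps in a Cohen factorization; this is
done in Section~\ref{sec:ascent}. The cancellation of Bass series used there is an idea
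from \cite[Section 7]{AF} and \cite[(6.5)]{ISW}. What this note adds is the induction on
Ext-maximal quotients, and the observation that $P$ can be cancelled in the same equation
as the Bass series, so that no stability theorem is needed. From~\cite{ISW} we take only
the definition of $\gdim_\vf$. The other prerequisites are textbook facts.

\section{Background}\label{sec:back}

Local rings are commutative and Noetherian. In this section and the next, $(A,\m,k)$ is a
local ring, and $\ell_A$ denotes length.

\begin{para}\label{para:complexes}
Complexes are graded homologically, $\Sigma$ is the shift, and $\simeq$ denotes
isomorphism in the unbounded derived category. A complex $X$ is \emph{homologically
finite} if the module $\HH(X)$ is finitely generated. It then has a minimal free
resolution $F$, with $F_i=0$ for $i\ll0$ and
$\rank F_i=\rank_k\tor^A_i(k,X)<\infty$. It is \emph{perfect} if $F$ is bounded, and
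\emph{nonzero} if $\HH(X)\ne0$. For any complex $X$, both $k\lotimes_AX$ and
$\rhom_A(k,X)$ are represented by complexes of $k$-vector spaces, and so are isomorphic
to their homology.
\end{para}

\begin{para}\label{para:gdim}
A finitely generated $A$-module $G$ is \emph{totally reflexive} if it is reflexive and
$\ext^i_A(G\oplus\Hom_A(G,A),A)=0$ for $i>0$. For a homologically finite complex $X$,
the number $\gdim_A(X)$ is the infimum of the integers $n$ such that $X\simeq G$ for a
bounded complex $G$ of totally reflexive modules with $G_i=0$ for $i>n$. We need two
standard facts.
\begin{enumerate}[{\quad\rm(1)}]
\item Let $J$ be an injective resolution of $A$ and set $X^\dagger=\Hom_A(X,J)$. If
$\gdim_A(X)<\infty$, then $X^\dagger$ is homologically finite and the evaluation map
$X\to X^{\dagger\dagger}$ is a quasi-isomorphism. This is the easy half of
\cite[(2.3.8)]{Ch}: it holds for totally reflexive modules by definition, and passes to
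bounded complexes of them by induction on the number of terms.
\item If $A$ is Gorenstein, then $\gdim_A(M)=\depth A-\depth_AM$ for every finitely
generated module $M\ne0$; see \cite[(4.13), (4.20)]{AB}.
\end{enumerate}
\end{para}

\begin{para}\label{para:cohen}
Let $\vf$ be a local endomorphism of $(R,\m)$, and let $S$ be the $\m$-adic completion of
$R$. By \cite[(1.1)]{AFH}, the composite $R\xrightarrow{\vf}R\to S$ has a \emph{Cohen
factorization}
\[
R\longrightarrow Q\longrightarrow S\,.
\]
This means that $Q$ is a complete local ring, $R\to Q$ is flat and local, $Q/\m Q$ is
regular, and $Q\to S$ is surjective. With $e=\dim Q/\m Q$, the definition in
\cite[(3.3)]{ISW} reads
\[
\gdim_\vf(X)=\gdim_Q(S\otimes_RX)-e
\]
for a homologically finite complex $X$ of $R$-modules. The tensor product is taken along
the completion map. The arguments below apply to any choice of factorization.
\end{para}

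\begin{para}\label{para:bass}
The \emph{Bass series} of $A$ is $I_A(t)=\sum_i\rank_k\ext_A^i(k,A)\,t^i$. It is nonzero,
of order $\depth A$, and it is a polynomial exactly when $A$ is Gorenstein; see
\cite[(1.2.8), (3.1.14)]{BH}. The local cohomology module
$\HH^i_\m(A)=\varinjlim_j\ext^i_A(A/\m^j,A)$ is zero for $i>\dim A$; see
\cite[(3.5.7)]{BH}.
\end{para}

\section{Ext-maximal modules}\label{sec:max}

We first record what the long exact sequence of Ext says about lengths. The symbol
$\preccurlyeq$ denotes coefficientwise inequality of power series.

\begin{defn}
For an $A$-module $N$ of finite length, set
\[
E_A(N)=\sum_i\ell_A\,\ext^i_A(N,A)\,t^i\,.
\]
We say that $N$ is \emph{Ext-maximal} over $A$ if $E_A(N)=\ell_A(N)\,I_A(t)$.
\end{defn}

\begin{lem}\label{lem:quotient}
If $N$ is Ext-maximal and $N\to N''$ is surjective, then $N''$ is Ext-maximal and the
induced map $\ext^i_A(N'',A)\to\ext^i_A(N,A)$ is injective for each $i$.
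\end{lem}

\begin{proof}
Any exact sequence $0\to N'\to N\to N''\to0$ of modules of finite length induces exact
sequences
\[
\ext^i_A(N'',A)\xrightarrow{\ \alpha^i\ }\ext^i_A(N,A)\longrightarrow\ext^i_A(N',A)\,.
\]
Thus $E_A(N)\preccurlyeq E_A(N'')+E_A(N')$, and equality forces every $\alpha^i$ to be
injective. By induction on length, $E_A(M)\preccurlyeq\ell_A(M)I_A(t)$ for every module
$M$ of finite length. Therefore
\[
E_A(N)\preccurlyeq E_A(N'')+E_A(N')\preccurlyeq
\ell_A(N'')I_A(t)+\ell_A(N')I_A(t)=\ell_A(N)I_A(t)\,.
\]
When $N$ is Ext-maximal, equality holds throughout, and both assertions follow.
\end{proof}

\begin{prop}\label{prop:criterion}
If $A/\m^j$ is Ext-maximal for every $j\geq1$, then $A$ is Gorenstein.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:quotient}, the maps $\ext^i_A(k,A)\to\ext^i_A(A/\m^j,A)$ are injective.
Passing to the direct limit over $j$ embeds $\ext^i_A(k,A)$ in $\HH^i_\m(A)$, which is
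zero for $i>\dim A$. Hence $I_A(t)$ is a polynomial.
\end{proof}

\section{Ascent and descent of Ext-maximality}\label{sec:ascent}

This section has one result for each map in a Cohen factorization. The formula for Bass
series in the first one is a special case of a theorem of Foxby and Thorup~\cite{FT}; it
falls out of the proof.

\begin{lem}\label{lem:flat}
Let $(R,\m,k)\to Q$ be a flat local homomorphism, and let $y_1,\dots,y_e\in Q$ map to a
regular system of parameters of a regular ring $Q/\m Q$. For $s\geq1$ set
$Q_s=Q/(y_1^s,\dots,y_e^s)$. Then
\[
I_Q(t)=t^eI_R(t)\,,
\]
and an $R$-module $L$ of finite length is Ext-maximal if and only if $Q_s\otimes_RL$ is
Ext-maximal over $Q$.
\end{lem}

\begin{proof}
The sequence $y_1^s,\dots,y_e^s$ is regular on $Q/\m Q$, so it is regular on $Q$, and
$Q_s$ is flat over $R$; see \cite[Corollary to (22.5)]{Ma}. Rees' lemma
\cite[(3.1.16)]{BH} and flat base change give, for all $i\in\mathbb Z$,
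\[
\ext^{i+e}_Q(Q_s\otimes_RL,Q)\cong\ext^i_{Q_s}(Q_s\otimes_RL,Q_s)
\cong Q_s\otimes_R\ext^i_R(L,R)\,.
\]
The exact functor $Q_s\otimes_R-$ multiplies lengths by the positive integer
$\lambda=\ell_Q(Q_s/\m Q_s)$. Consequently
\[
E_Q(Q_s\otimes_RL)=\lambda\,t^eE_R(L)
\qquad\text{and}\qquad
\ell_Q(Q_s\otimes_RL)=\lambda\,\ell_R(L)\,.
\]
For $s=1$ and $L=k$, the module $Q_s\otimes_RL$ is the residue field of $Q$ and
$\lambda=1$, so $I_Q(t)=t^eI_R(t)$. Given this, the two equalities above prove the second
assertion.
\end{proof}

The next proposition is where finite G-dimension enters. Its conclusion is a known
property of quasi-Gorenstein surjections, see \cite[Section 7]{AF}, and the Koszul
argument in Step~1 is of the kind used in~\cite{FI}. We prove it directly.

\begin{prop}\label{prop:surjective}
Let $Q\to S$ be a surjection of local rings with $I_Q(t)=t^eI_S(t)$. Assume that some
nonzero perfect complex $P$ of $S$-modules has $\gdim_Q(P)<\infty$. Then
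\[
\ext^{i+e}_Q(N,Q)\cong\ext^i_S(N,S)
\]
for every $S$-module $N$ and every $i\in\mathbb Z$. In particular, an $S$-module of finite
length is Ext-maximal over $Q$ if and only if it is Ext-maximal over $S$.
\end{prop}

\begin{proof}
Let $l$ be the residue field of $Q$ and $S$. Let $J$ be an injective resolution of $Q$
over itself, write $(-)^\dagger=\Hom_Q(-,J)$, and set $C=S^\dagger$. For complexes $X$
and $Y$ of $S$-modules, adjunction gives
\begin{equation}\label{eq:adj}
\rhom_S(X,Y^\dagger)\simeq(X\lotimes_SY)^\dagger\,,
\quad\text{and in particular}\quad
\rhom_S(X,C)\simeq X^\dagger\,.
\end{equation}
It thus suffices to prove that $C\simeq\Sigma^{-e}S$ as complexes of $S$-modules.

Replace $P$ by its minimal free resolution over $S$, and set $P^*=\Hom_S(P,S)$. The
complex $l\otimes_SP^*$ has zero differential. Its ranks are the coefficients of the
nonzero Laurent polynomial $p(t)=\sum_i\rank(P_i)\,t^{-i}$. From
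$P^\dagger\simeq P^*\otimes_SC$ one gets
\begin{equation}\label{eq:kunneth}
l\lotimes_SP^\dagger\simeq(l\otimes_SP^*)\otimes_l\tor^S(l,C)\,.
\end{equation}

\emph{Step $1$: the complex $C$ is homologically finite.}
The module $\HH_i(C)=\ext_Q^{-i}(S,Q)$ is finitely generated, and is zero for $i>0$. We
must show that it is zero for $i\ll0$. By \ref{para:gdim}(1) the complex $P^\dagger$ is
homologically finite, so \eqref{eq:kunneth} shows that $\tor_i^S(l,C)=0$ for $i\ll0$.

Let $K$ be the Koszul complex on a list of generators of the maximal ideal of $S$. As
$\HH(K)$ has finite length, $K$ is built from shifts of $l$ by finitely many mapping
cones. Hence $\HH_i(K\otimes_SC)=0$ for $i\ll0$. For any $x\in S$ and any complex $X$, the
module $\HH_i(X)/x\HH_i(X)$ embeds in $\HH_i(K(x)\otimes_SX)$. All homology modules that
occur here are finitely generated, so Nakayama's lemma, applied once for each generator,
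shows that $\HH_i(K\otimes_SC)=0$ implies $\HH_i(C)=0$.

\emph{Step $2$: the minimal free resolution of $C$ is $\Sigma^{-e}S$.}
By Step~1, its ranks form a Laurent series $c(t)=\sum_i\rank_l\tor^S_i(l,C)\,t^i$.
By~\eqref{eq:kunneth},
\[
l\lotimes_SP^\dagger\simeq\bigoplus_i\Sigma^il^{b_i}
\qquad\text{where}\qquad\sum_ib_it^i=p(t)c(t)\,.
\]
The evaluation map $P\to P^{\dagger\dagger}$ is $S$-linear, and is a quasi-isomorphism by
\ref{para:gdim}(1). Using in turn that $P$ is perfect, this quasi-isomorphism, and
\eqref{eq:adj}, one obtains
\begin{align*}
\rhom_S(l,S)\otimes_SP&\simeq\rhom_S(l,P)\simeq\rhom_S(l,P^{\dagger\dagger})\\
&\simeq(l\lotimes_SP^\dagger)^\dagger\simeq\prod_i\Sigma^{-i}\rhom_Q(l,Q)^{b_i}\,.
\end{align*}
Record the rank over $l$ of the homology in degree $-n$ as the coefficient of $t^n$. The
two ends of the display then yield
\[
p(t)\,I_S(t)=p(t)\,c(t)\,I_Q(t)=p(t)\,c(t)\,t^eI_S(t)\,.
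\]
Cancelling $p(t)I_S(t)\neq0$ in the domain $\mathbb Z(\!(t)\!)$ leaves $c(t)=t^{-e}$, as
required.

For the last assertion, note that when $N$ has finite length one has
$\ell_Q(N)=\ell_S(N)$ and $E_Q(N)=t^eE_S(N)$, while $I_Q(t)=t^eI_S(t)$.
\end{proof}

\section{Contracting endomorphisms and the Gorenstein property}\label{sec:main}

Combining the results of the last two sections gives Theorem B.

\begin{thm}\label{thm:step}
Let $\vf$ be a local endomorphism of $(R,\m)$, and assume that $\gdim_\vf(P)<\infty$ for
some nonzero perfect complex $P$ of $R$-modules. Let $\fb$ be an $\m$-primary ideal and
set $\fa=\vf^{-1}(\fb)$. If $R/\fa$ is Ext-maximal, then so is $R/\fb$.
\end{thm}

\begin{proof}
The ideal $\fa$ is $\m$-primary because $\vf$ is local. Take a Cohen factorization
$R\to Q\to S$ as in~\ref{para:cohen}, and choose $y_1,\dots,y_e$ as in
Lemma~\ref{lem:flat}. That lemma applies to $R\to Q$, and also, with $e=0$, to the
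completion map $R\to S$. Hence $I_Q(t)=t^eI_R(t)=t^eI_S(t)$. The complex $S\otimes_RP$ is
nonzero and perfect over $S$, and has finite G-dimension over $Q$, so
Proposition~\ref{prop:surjective} applies to $Q\to S$.

The kernel of the surjection $Q\to S/\fb S$ contains $\fa Q$, because
$\vf(\fa)\subseteq\fb$. It contains $y_1^s,\dots,y_e^s$ for some $s\geq1$, because
$S/\fb S$ has finite length. Thus $S/\fb S$ is a quotient of $Q_s\otimes_RR/\fa$. If
$R/\fa$ is Ext-maximal over $R$, then it follows successively that
\begin{align*}
Q_s\otimes_RR/\fa&\ \text{ is Ext-maximal over $Q$}
  &&\text{by Lemma~\ref{lem:flat};}\\
S/\fb S&\ \text{ is Ext-maximal over $Q$}
  &&\text{by Lemma~\ref{lem:quotient};}\\
S/\fb S&\ \text{ is Ext-maximal over $S$}
  &&\text{by Proposition~\ref{prop:surjective};}\\
R/\fb&\ \text{ is Ext-maximal over $R$}
  &&\text{by Lemma~\ref{lem:flat} for the completion.}\qedhere
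\end{align*}
\end{proof}

Here is Theorem A.

\begin{thm}\label{thm:main}
For a contracting endomorphism $\vf$ of a local ring $(R,\m)$, these conditions are
equivalent:
\begin{enumerate}[{\quad\rm(a)}]
\item $R$ is Gorenstein;
\item $\gdim(\vf^n)<\infty$ for some $n\geq1$;
\item $\gdim_{\vf^n}(P)<\infty$ for some $n\geq1$ and some nonzero perfect complex $P$ of
$R$-modules.
\end{enumerate}
They imply that $\gdim(\vf^n)=0$ for every $n\geq1$.
\end{thm}

\begin{proof}
``(a)$\implies$(b)''. Fix any $n\geq1$ and a Cohen factorization $R\to Q\to S$ for
$\vf^n$. By Lemma~\ref{lem:flat} one has $I_Q(t)=t^eI_R(t)$, so $Q$ is Gorenstein of depth
$\depth R+e$. Since $\depth_QS=\depth R$, it follows from \ref{para:gdim}(2) that
$\gdim_Q(S)=e$. Hence $\gdim(\vf^n)=0$. This also proves the final assertion.

``(b)$\implies$(c)''. Take $P=R$.

``(c)$\implies$(a)''. Set $\psi=\vf^n$ and fix $j\geq1$. Define $\m$-primary ideals by
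\[
\fb_0=\m^j\qquad\text{and}\qquad\fb_{r+1}=\psi^{-1}(\fb_r)\,.
\]
If $\vf^i(\m)\subseteq\m^2$, then $\vf^{iu}(\m)\subseteq\m^{2^u}$ for all $u\ge1$. So for
large $r$ one has $\psi^r(\m)\subseteq\m^j$, that is, $\fb_r=\m$. The residue field is
Ext-maximal, so $r$ applications of Theorem~\ref{thm:step} to $\psi$ show that $R/\m^j$
is Ext-maximal. As $j$ was arbitrary, $R$ is Gorenstein by
Proposition~\ref{prop:criterion}.
\end{proof}

We close by explaining how the induction relates to earlier work. The remark plays no
part in the proof.

\begin{rem}\label{rem:rahmati}
Suppose that $R$ has a dualizing complex, and let $F$ be its minimal free resolution. Up
to a shift, $\ext_R(R/\fa,R)$ is the Matlis dual of $\HH(F/\fa F)$ for each $\m$-primary
ideal $\fa$. So $R/\fa$ is Ext-maximal precisely when the entries of the differential of
$F$ lie in $\fa$. Rahmati \cite[(2.1)]{Ra}, extending a result of Herzog~\cite{He},
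proves that a finitely generated module isomorphic to its base change along a finite
contracting endomorphism is free, by showing that the entries of a minimal presentation
lie in every power of $\m$. Theorem~\ref{thm:step} is a numerical counterpart of that
argument for all of $F$. Working with lengths removes the need to construct $F$, or to
identify its base change.
\end{rem}

\end{document}
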